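\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\td}{\theta^\dagger}
\newcommand{\tp}{\theta^\perp}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\title{Gaussian Approximations for the Calder\'on Problem:\\ A Bernstein--von Mises Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

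\begin{document}
\maketitle

\begin{abstract}
We study the small noise limit of the posterior measure in the infinite dimensional Calder\'on problem, in two and three space dimensions, with a Gaussian prior on the log-conductivity. Asymptotic normality has a threshold at analytic regularity. Suppose that the prior standard deviation at frequency $j$ is proportional to $\exp(-b|j|^\alpha)$. If $\alpha>1$, the whole posterior is asymptotically Gaussian in Kullback--Leibler divergence. If $\alpha<1$, or if the prior is of Whittle--Mat\'ern type with any sufficiently large smoothness, the posterior is asymptotically singular to every Gaussian measure, and to every Gaussian mixture whose number of components does not grow too fast. Both statements hold for every truth in the Cameron--Martin space when the prior is rescaled, and for almost every truth when it is fixed. The failure is also visible in a single functional. At the homogeneous conductivity, Whittle--Mat\'ern credible intervals for the total conductivity have asymptotic coverage zero, although the Fisher information for this functional is positive.
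\end{abstract}

\section{Introduction}

In this paper we ask when the posterior measure of an infinite dimensional, nonlinear and severely ill-posed inverse problem is close to a Gaussian measure. Laplace approximation and Gaussian variational inference rely on such closeness, and so does the usual frequentist justification of credible sets. We treat the best known problem of this kind, the Calder\'on problem of electrical impedance tomography. We prove a Bernstein--von Mises (BvM) theorem for priors which are smoother than analytic, and we prove that no Gaussian approximation is possible for a range of priors which are rougher.

\subsection{Background and Overview}

Lu, Stuart and Weber \cite{LSW} studied the best approximation of a measure on $\R^d$ by Gaussians and Gaussian mixtures in Kullback--Leibler divergence, using the variational framework of \cite{PSSW}. For finite dimensional inverse problems with noise variance $\eps$, they showed that the optimal divergence is $O(\eps)$, with one Gaussian for each solution of the noiseless problem. Lu \cite{Lu} proved a BvM theorem in growing dimension. The paper \cite{LSW} ends by asking whether a BvM theorem holds for infinite dimensional nonlinear problems, and it anticipates that the degree of ill-posedness will matter.

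Much is now known when the ill-posedness is at most mild. Freedman's examples \cite{Fr} show that a prior-free limit cannot be expected in strong topologies, and Castillo and Nickl \cite{CN} recovered such a limit in weak ones. Results of this type hold for the Schr\"odinger equation and for non-Abelian X-ray transforms \cite{N20,MNP,Nbook}, and for nonlinear differential observation operators \cite{GW}. For Darcy flow, Nickl and Paternain \cite{NP} found smooth functionals with zero Fisher information; see \cite{BP,Ro} for positive results on coverage. Dimension-free bounds for the Laplace approximation are given in \cite{Sp,KS}.

Less is known for severely ill-posed nonlinear problems. In the Calder\'on problem \cite{Cal} one observes
\begin{equation}\label{eq:data}
y=G(\td)+\sqrt\eps\,\eta,\qquad G(\theta)=\Lambda_\theta-\Lambda_0 .
\end{equation}
Here $\Lambda_\theta$ is the Dirichlet-to-Neumann map of the conductivity $\gamma_\theta=e^{\chi\theta}$, the function $\chi$ is a fixed cut-off, and $\eta$ is white noise. Bayesian methods and Gaussian approximations are used for this problem in practice \cite{DS,GJ}. Abraham and Nickl \cite{AN} proved that the posterior contracts at a logarithmic rate, and that logarithmic rates are unavoidable over Sobolev classes. Bohr \cite{Bohr} proved a BvM theorem for piecewise constant conductivities in fixed finite dimension, and remarked that high dimensional approximations of the known types should not be expected. Slow rates alone do not settle the matter, since a \emph{linear} severely ill-posed problem with a Gaussian prior has an exactly Gaussian posterior. To our knowledge, neither a BvM theorem nor a proof of its failure was available for the infinite dimensional Calder\'on problem.

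\subsection{Main Contributions}

We use stationary Gaussian priors whose Fourier coefficient at frequency $j$ has standard deviation proportional to $\exp(-b|j|^\alpha)$, or to $(1+|j|^2)^{-s/2}$ with $s\ge6d$. The space dimension is $d\in\{2,3\}$. There are three contributions.

\begin{itemize}
\item For $\alpha>1$, which includes the squared exponential prior, the Kullback--Leibler divergence between the best Gaussian and the posterior tends to zero (Theorem \ref{thm:bvm}). For rescaled priors it is at most $\eps^{1-\delta}$ for every $\delta>0$, which nearly matches the finite dimensional rate.

\item For $\alpha<1$ and for the Whittle--Mat\'ern priors, the total variation distance from the posterior to the set of \emph{all} Gaussian measures tends to one (Theorem \ref{thm:fail}). In the Whittle--Mat\'ern case this remains true for mixtures of $\eps^{-c}$ Gaussians, for some $c>0$.

\item For the rescaled Whittle--Mat\'ern prior and $\td=0$, the posterior overestimates $\int\gamma$ by much more than $\sqrt\eps$ (Theorem \ref{thm:cover}). Thus the semiparametric BvM theorem fails too.
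\end{itemize}

The cause of the failure is homogenization. The data say almost nothing about any single high frequency coefficient of $\theta$. Together, however, these coefficients change the effective conductivity by a quadratic form, which the data measure to accuracy $\sqrt\eps$. When the prior is rougher than analytic, the fluctuations of this form exceed $\sqrt\eps$. The posterior then lies in a thin neighbourhood of a curved surface, which no Gaussian measure can follow.

\subsection{Structure}

Section \ref{sec:setup} contains the model, the assumptions and two basic estimates. Sections \ref{sec:smooth} and \ref{sec:rough} treat priors which are, respectively, smoother and rougher than analytic. Section \ref{sec:app} gives the applications to credible intervals and compares the results with earlier ones. Section \ref{sec:conc} lists what remains open.

\section{Set-Up}\label{sec:setup}

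\subsection{Gaussian Measures}

All measures live on $C(\T^d)$, where $\T^d=(\R/2\pi\mathbb Z)^d$. Let $\mathcal A$ be the set of Gaussian measures and $\mathcal M_m$ the set of mixtures of at most $m$ of them. We write $\KL(\nu\|\mu)=\E^\nu\log(d\nu/d\mu)$ and $\TV(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|$. The total mass of $\mu\wedge\nu$ is $1-\TV(\mu,\nu)$. The Pinsker and Bretagnolle--Huber inequalities read
\begin{equation}\label{eq:pinsker}
\TV\le\sqrt{\KL/2},\qquad 1-\TV\ge\tfrac12e^{-\KL}.
\end{equation}
We use the theorems of Cameron--Martin, Fernique, Anderson and Feldman--H\'ajek, and the fact that Gaussian measures have Gaussian conditional laws; see \cite{Bog}. We also use the Carbery--Wright inequality \cite[Theorem 8]{CW}. There is an absolute constant $C$ such that, for every Gaussian measure $\nu$ on $\R^n$ and every polynomial $p$ of degree at most four,
\begin{equation}\label{eq:cw}
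\nu(|p|\le B)\ge1/t\quad\Longrightarrow\quad\|p\|_{L^2(\nu)}\le Ct^4B .
\end{equation}

\subsection{The Calder\'on Problem}

Let $\Omega$ be a smooth domain with $\overline\Omega\subset(-\pi,\pi)^d$. Functions with compact support in $\Omega$ are also viewed as functions on $\T^d$. Let $\chi\in C_c^\infty(\Omega)$ be nonnegative and nonzero, with support $K$. For $\theta\in C(\T^d)$ put $\gamma=\gamma_\theta=e^{\chi\theta}$. The map $\Lambda_\theta$ sends $f$ to the normal derivative of the solution of
\[
\dv(\gamma\nabla u)=0\ \text{ in }\Omega,\qquad u=f\ \text{ on }\partial\Omega .
\]
If $\theta\in C^2$, then $v=\gamma^{1/2}u$ solves $\Delta v=q_\theta v$, where $q_\theta=\frac12\Delta(\chi\theta)+\frac14|\nabla(\chi\theta)|^2$. If $v,v'$ correspond to $(\theta,f)$ and $(\theta',f')$, Alessandrini's identity \cite{Al} states that
\begin{equation}\label{eq:aless}
\langle(\Lambda_\theta-\Lambda_{\theta'})f,f'\rangle=\int(q_\theta-q_{\theta'})vv',\qquad
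q_\theta-q_{\theta'}=\tfrac12\big(\Delta+\nabla(\chi\bar\theta)\cdot\nabla\big)(\chi h),
\end{equation}
where $h=\theta-\theta'$ and $\bar\theta=(\theta+\theta')/2$. We need two classical facts about complex geometrical optics solutions.

\begin{theorem}[\cite{SU,Ha,Bu}]\label{thm:cgo}
(i) Let $m\ge1$ and $q\in C^m_c(\Omega)$. There is $C$, depending only on $\Omega$, $m$ and a bound for $\|q\|_{C^m}$, with the following property. For every $\zeta\in\mathbb C^d$ with $\zeta\cdot\zeta=0$ and $|\zeta|\ge C$, the equation $\Delta v=qv$ has a solution $v=e^{\zeta\cdot x}(1+r)$ with $\|r\|_{H^m(\Omega)}\le C/|\zeta|$.

(ii) Let $p,q,q'\in C_c^\infty(\Omega)$. If $\int pvv'=0$ for all $H^1(\Omega)$ solutions of $\Delta v=qv$ and $\Delta v'=q'v'$, then $p=0$.
\end{theorem}

Part (ii) is due to Sylvester and Uhlmann for $d\ge3$ and to Bukhgeim for $d=2$.

The noise in \eqref{eq:data} is white noise on the Hilbert--Schmidt operators of $L^2(\partial\Omega)$, as in \cite{AN}. In any orthonormal basis $(f_i)$ we observe $G_{il}(\td)+\sqrt\eps\,\eta_{il}$, where $G_{il}=\langle Gf_i,f_l\rangle$ and the $\eta_{il}$ are independent standard normal variables.

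We choose the basis as follows. Fix an open set $U$ with $K\subset U$ and $\overline U\subset\Omega$. Harmonic extension is a compact injective map $L^2(\partial\Omega)\to L^2(U)$ with a smooth kernel. Let $f_i$ be its right singular functions, which are smooth, and $\lambda_1\ge\lambda_2\ge\cdots$ its singular values. Cover $\overline U$ by finitely many balls whose doubles lie in $\Omega$. On each ball, harmonic polynomials of degree at most $p$ approximate with error $O(2^{-p})$, and they form a space of dimension $O(p^{d-1})$. This gives the exponential decay familiar from Mandache's instability theorem \cite{Ma}:
\begin{equation}\label{eq:lambda}
\lambda_i\le C\exp(-c\,i^{1/(d-1)}).
\end{equation}

\subsection{Assumptions}

Let $e_j(x)=\cos(j\cdot x)+\sin(j\cdot x)$ for $j\in\mathbb Z^d$. These functions form an orthonormal basis for the normalized measure on $\T^d$. The prior $\Pi$ is the law of
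\[
\theta=\tau\sum_{j\in\mathbb Z^d}\sigma_j\xi_je_j,\qquad \sigma_j=\sigma(|j|),\qquad \xi_j\ \text{independent }N(0,1).
\]
Write $\langle r\rangle=(1+|r|^2)^{1/2}$ and $L=\log(1/\eps)$. For $\theta=\sum\theta_je_j$, define the spaces $H\subset X$ by the norms
\[
\|\theta\|_H^2=\sum_j\sigma_j^{-2}\theta_j^2,\qquad \|\theta\|_X=\sum_j\sigma_j^{-1}\langle j\rangle^{-d-1}|\theta_j| .
\]
Then $H$ is the Cameron--Martin space and $\Pi(X)=1$. The following assumption is in force throughout.

\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}
\item[(A-1)] $d\in\{2,3\}$, and $\chi$ belongs to every Gevrey class of order greater than one. Equivalently, its Fourier coefficients are $O(e^{-|j|^\vartheta})$ for every $\vartheta<1$.
\item[(A-2)] The function $\sigma$ and the associated number $N=N(\eps)$ are of one of two types:
\begin{align*}
\text{(WM)}&\quad\sigma(r)=\langle r\rangle^{-s},\quad s\ge6d, &N&=\eps^{-d/(2s+d)};\\
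\text{(E)}&\quad\sigma(r)=e^{-br^\alpha},\quad b,\alpha>0, &N&=L^{1+d/\alpha}.
\end{align*}
In case (WM) we set $\alpha=0$.
\item[(A-3)] One of two regimes holds:

(R) the prior is rescaled, $\tau=N^{-1/2}$, and $\td$ is any element of $H$;

(F) the prior is fixed, $\tau=1$, and $\td\in X$ lies outside a $\Pi$-null set, specified in the proof of Lemma \ref{lem:conc}.
\end{enumerate}
\end{assumption}

\begin{remark}
Cut-offs as in (A-1) exist, and can be taken equal to one near any given compact subset of an open set \cite[Sections 1.3--1.4]{Ho}. The condition ensures that the cut-off does not hide the regularity of the prior. In case (WM) any smooth cut-off works. Regime (R) is the usual setting of the frequentist theory, and in case (WM) the scaling is that of \cite{MNP2,Nbook}. Regime (F) is the well-specified Bayesian setting.
\end{remark}

\subsection{Notation}

We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for Euclidean and Hilbert--Schmidt norms and pairings. The closed ball of radius $M\ge\|\td\|_X$ in $X$ is $X_M$. It is bounded in $C^5$ and compact in $C(\T^d)$. In case (E) it is bounded in every $C^m$. Constants $C,c>0$ may depend on $\Omega,\chi,\sigma,\td$ and $M$, but not on $\eps$, which is always small. The abbreviation w.h.p.\ means ``on an event for $\eta$ whose probability tends to one as $\eps\downarrow0$''. We put $N_*=N+L^{2d-1}$. The posterior is
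\begin{equation}\label{eq:post}
\mu_\eps(d\theta)=Z^{-1}e^{-\Phi(\theta)}\Pi(d\theta),\qquad \Phi=\tfrac12|g|^2-\langle\eta,g\rangle,\qquad g(\theta)=\frac{G(\theta)-G(\td)}{\sqrt\eps}.
\end{equation}
The variable $\Xi=\sum_{i,l}(\lambda_i\lambda_l)^{1/2}|\eta_{il}|$ is finite almost surely. We always work on the event $\Xi\le\log L$, which holds w.h.p.

\subsection{Basic Estimates}

Let $u_i$ be the solution with conductivity $\gamma_\theta$ and boundary value $f_i$, and $u_i^0$ the solution for $\theta=0$.

\begin{lemma}\label{lem:fwd}
(i) For $\theta\in C(\T^d)$ and $0\le m\le3$,
\[
|D^mG_{il}(\theta)[h_1,\dots,h_m]|\le Ce^{C\|\chi\theta\|_\infty}\lambda_i\lambda_l\prod_{a\le m}\|\chi h_a\|_\infty .
\]
(ii) For $\theta\in X_M$ we have $\|u_i\|_{L^2(U)}+\|u_i\|_{C^4(K)}\le C\lambda_i$, and
\begin{align}
DG_{il}(\theta)h&=\int\chi h\gamma\,\nabla u_i\cdot\nabla u_l,\label{eq:D1}\\
D^2G_{il}(\theta)[h,h]&=\int\chi^2h^2\gamma\,\nabla u_i\cdot\nabla u_l+2\int\chi h\gamma\,\nabla\dot u_i\cdot\nabla u_l,\label{eq:D2}
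\end{align}
where $\dot u_i\in H_0^1(\Omega)$ solves $\dv(\gamma\nabla\dot u_i)=-\dv(\chi h\gamma\nabla u_i)$. These two quantities are bounded by $C\lambda_i\lambda_l\|h\|_{L^2}$ and $C\lambda_i\lambda_l\|h\|_{L^2}^2$ respectively.
\end{lemma}

\begin{proof}
We have $G_{il}=\int(\gamma-1)\nabla u_i\cdot\nabla u_l^0$ and $\|\nabla u^0_i\|_{L^2(K)}\le C\lambda_i$. Let $\gamma=e^\varphi$, where $\varphi$ is complex, supported in $K$, and $|\operatorname{Im}\varphi|<1$. The Lax--Milgram lemma gives $\|u_i-u_i^0\|_{H^1}\le Ce^{C\|\varphi\|_\infty}\lambda_i$. So $G_{il}$ is holomorphic in $\varphi\in L^\infty(K)$ and bounded by $Ce^{C\|\varphi\|_\infty}\lambda_i\lambda_l$, and (i) follows from Cauchy's estimates.

The bound on $u_i$ in (ii) follows from interior Schauder estimates. The two formulas follow by differentiating $\int\gamma\nabla u_i\cdot\nabla u_l$. For \eqref{eq:D2} note that $\int\chi h\gamma\nabla\dot u_i\cdot\nabla u_l=-\int\gamma\nabla\dot u_i\cdot\nabla\dot u_l$ is symmetric in $i,l$. Finally, $\|\dot u_i\|_{H^1}\le C\lambda_i\|h\|_{L^2}$.
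\end{proof}

The next lemma uses standard arguments of Bayesian nonparametrics \cite{GV,Nbook}. Let $\mathcal B$ be the set of $\theta$ with $|g_{il}(\theta)|\le\eps^{-1}\lambda_i\lambda_l$ for all $i,l$. It contains $X_M$ when $\eps$ is small.

\begin{lemma}\label{lem:conc}
(i) Let $N'\ge L^{2d-1}$ and suppose that $Z\ge e^{-CN'}$ w.h.p. This holds in particular if $\Pi(|g|^2\le CN')\ge e^{-CN'}$. Then there is $C'$ such that, for any deterministic functions $F=F_\eps\ge0$, w.h.p.
\begin{equation}\label{eq:conc}
\mu_\eps(\theta\in\mathcal B,\ |g|^2>C'N')\le e^{-N'},\qquad \int F\,d\mu_\eps\le e^{C'N'}\int F\,d\Pi .
\end{equation}
The same is true when $G$ is replaced by its linearization at $\td$.

(ii) For the posterior \eqref{eq:post}, the hypothesis of (i) holds with $N'=N_*$.

(iii) $\lim_{M\to\infty}\limsup_{\eps\downarrow0}\E^\eta\mu_\eps(X_M^c)=0$. In regime (R), $\mu_\eps(X_M^c)\le e^{-N}$ w.h.p.\ if $M$ is large.
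\end{lemma}

\begin{proof}
(i) Let $A=\{|g|^2\le CN'\}$ and let $\bar g$ be the $\Pi$-average of $g$ over $A$. Jensen's inequality gives $\log Z\ge\log\Pi(A)-CN'/2+\langle\eta,\bar g\rangle$. The last term is centred with variance at most $CN'$. This proves the sufficient condition.

Since $\E^\eta e^{-\Phi(\theta)}=1$, Markov's inequality gives the second bound in \eqref{eq:conc}. So far we have only used $N'\to\infty$. For the first bound let $r=\lceil CL^{d-1}\rceil$ with $C$ large. On $\mathcal B$, by \eqref{eq:lambda}, w.h.p.
\[
\langle\eta,g\rangle\le\tfrac14|g|^2+\sum_{i,l\le r}\eta_{il}^2+C\eps^{-1}\lambda_r^{1/2}\Xi\le\tfrac14|g|^2+N'.
\]
Hence $e^{-\Phi}\le e^{N'-|g|^2/4}$ on $\mathcal B$, which gives the claim. No other property of $G$ was used.

(ii) and (iii) in regime (R). When $\tau=1$, the quantity $-\log\Pi(\|\theta\|_{L^2}\le t)$ is at most $Ct^{-2d/(2s-d)}$ in case (WM) \cite{LL}. In case (E) it is at most $C|\log t|^{1+d/\alpha}$, as one sees by confining the first $C|\log t|^{d/\alpha}$ coefficients to $[-t^2,t^2]$. With $\tau=N^{-1/2}$ this gives $\Pi(\|\theta\|_{L^2}^2\le\eps N)\ge e^{-CN}$. Fernique's theorem gives $\Pi(X_M^c)\le Ce^{-cM^2N}$, with constants independent of $M$. So for large $M$ the symmetric set $A_0=X_M\cap\{\|\theta\|^2_{L^2}\le\eps N\}$ has mass at least $e^{-CN}$. By the Cameron--Martin formula, $\Pi(\td+A_0)\ge e^{-N\|\td\|_H^2/2}\Pi(A_0)$. On $\td+A_0$ we have $|g|^2\le CN$ by Lemma \ref{lem:fwd}(ii). Thus $Z\ge e^{-CN}$ w.h.p. The second bound in \eqref{eq:conc}, with $N'=N$ and $F=1_{X_M^c}$ for a larger $M$, gives (iii).

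(ii) and (iii) in regime (F). Fix an integer $M$. By \eqref{eq:lambda} and Lemma \ref{lem:fwd}(i), we can partition $X_M$ into at most $\exp(CL^{2d-1})$ cells on each of which $G$ varies by at most $\sqrt\eps$. The cells of prior mass less than $\exp(-2CL^{2d-1})$ have total mass at most $\exp(-CL^{2d-1})$. This is summable along $\eps=2^{-m}$. By the Borel--Cantelli lemma and monotonicity in $\eps$, almost every $\td$ satisfies $\Pi(|g|\le1)\ge\exp(-C'L^{2d-1})$ for all small $\eps$. This gives (ii).

For (iii), realize the data at noise level $\eps=1/t$ as $G(\td)+B_t/t$, where $B$ is an array of independent Brownian motions. If $\td\sim\Pi$, then $\mu_{1/t}(X_M^c)$ is a bounded martingale in $t$. Its limit decreases in $M$ and has mean $\Pi(X_M^c)$, so it tends to zero almost surely as $M\to\infty$. Fubini's theorem and dominated convergence give (iii) for almost every $\td$.
\end{proof}

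\section{Priors Smoother than Analytic}\label{sec:smooth}

Let $g^\lin(\theta)=\eps^{-1/2}DG(\td)(\theta-\td)$. Define $\Phi^\lin$, $Z^\lin$ and the measure $\nu_\eps$ by \eqref{eq:post} with $g^\lin$ in place of $g$. Then $\nu_\eps$ is the posterior of the linearized problem, driven by the same noise, and it is Gaussian.

\begin{theorem}\label{thm:bvm}
Let $\alpha>1$ and $\delta>0$. Then, in probability as $\eps\downarrow0$,
\[
\mu_\eps\big(\|\chi(\theta-\td)\|_\infty>\eps^{1/2-\delta}\big)\to0\qquad\text{and}\qquad\KL(\nu_\eps\|\mu_\eps)\to0 .
\]
In regime (R), $\KL(\nu_\eps\|\mu_\eps)\le\eps^{1-\delta}$ w.h.p.
\end{theorem}

The measure $\nu_\eps$ depends on the truth. A minimizer $\overline\nu_\eps$ of $\KL(\cdot\|\mu_\eps)$ over $\mathcal A$ exists by \cite[Corollary 2.2]{PSSW}, and depends only on the data. Its optimality and \eqref{eq:pinsker} give the following.

\begin{corollary}
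The bounds on the divergence in Theorem \ref{thm:bvm} hold for $\overline\nu_\eps$. The total variation distances between $\mu_\eps$, $\nu_\eps$ and $\overline\nu_\eps$ tend to zero in probability. In regime (R) they are at most $\eps^{1/2-\delta}$ w.h.p.
\end{corollary}

The proof rests on a stability estimate which is almost Lipschitz. Its first step treats products of solutions as a perturbation of the Fourier basis, an idea used by Alberti and Santacesaria \cite{AS} for finite dimensional classes.

\begin{lemma}\label{lem:stab}
Let $\alpha>1$ and $\delta>0$. If $\eps$ is small, then
\begin{align*}
\|\chi(\theta-\td)\|_\infty&\le\eps^{-\delta}|G(\theta)-G(\td)|+\eps&&\text{for all }\theta\in X_M,\\
\|\chi h\|_\infty&\le\eps^{-\delta}|DG(\td)h|+\eps&&\text{whenever }\|h\|_X\le1/\eps .
\end{align*}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $\theta\in X_M$ and let $p\in L^2$ be supported in $K$. Let $[p]_\theta$ be the supremum of $|\int pvv'|$ over solutions of $\Delta v=q_\theta v$ and $\Delta v'=q_{\td}v'$ whose boundary values have $L^2$ norm at most one. We claim that for $R\ge1$
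\begin{equation}\label{eq:logstab}
\|p\|_{L^2}\le Ce^{CR}[p]_\theta+CR^{-1}\|p\|_{H^1}.
\end{equation}
For $j\in\mathbb Z^d$ choose a real vector $j'\perp j$ with $|j'|=|j|$. Apply Theorem \ref{thm:cgo}(i) to the two potentials with $\zeta=(-ij\pm j')/2$. For any $m\ge d+1$ and large $|j|$, this gives $vv'=e^{-ij\cdot x}(1+r_j)$ with $\|r_j\|_{H^m}\le C_m/|j|$. Multiply $r_j$ by a cut-off equal to one on $K$ and expand it in a Fourier series. The complex Fourier coefficients of $p$ then satisfy
\begin{equation}\label{eq:fourier}
|\hat p(j)|\le C_me^{C|j|}[p]_\theta+\frac{C_m}{|j|}\sum_{j''\in\mathbb Z^d}\langle j''\rangle^{-m}|\hat p(j-j'')| .
\end{equation}
Take $m=d+1$ and fix $R_0$ large. By Young's inequality, the part of $p$ with frequencies $R_0\le|j|\le R$ has norm at most $Ce^{CR}[p]_\theta+\frac14\|p\|_{L^2}$. The part with $|j|>R$ has norm at most $R^{-1}\|p\|_{H^1}$.

The part with $|j|<R_0$ has norm at most $C[p]_\theta+\frac14\|p\|_{L^2}$. Otherwise there are $\theta_n\in X_M$ and unit vectors $p_n$ with $[p_n]_{\theta_n}\to0$, whose low frequency parts have norm at least $1/4$. Along a subsequence, $\theta_n\to\theta\in X_M$ uniformly and $p_n\rightharpoonup p\ne0$. Solutions with given boundary values converge in $L^2$, so $[p]_\theta=0$. Then \eqref{eq:fourier} shows that $p\in H^t$ implies $p\in H^{t+1}$. Hence $p$ is smooth, contrary to Theorem \ref{thm:cgo}(ii). Adding the three parts proves \eqref{eq:logstab}.

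\textbf{Step 2.} For the first assertion take $h=\theta-\td$, $p=q_\theta-q_{\td}$ and $D=|G(\theta)-G(\td)|$. For the second take $\theta=\td$, $p=\frac12(\Delta+\nabla(\chi\td)\cdot\nabla)(\chi h)$ and $D=|DG(\td)h|$. By \eqref{eq:aless} and its derivative, $[p]_\theta\le D$ in both cases. Also $2p=e^{-\chi\bar\theta}\dv(e^{\chi\bar\theta}\nabla(\chi h))$ with $\bar\theta\in X_M$. Elliptic regularity for the Dirichlet problem and \eqref{eq:logstab} give
\begin{equation}\label{eq:stab2}
\|\chi h\|_{H^2}\le Ce^{CR}D+CR^{-1}\|\chi h\|_{H^3}.
\end{equation}

\textbf{Step 3.} Fix $\alpha'\in(1,\alpha)$ and $\vartheta\in(1/\alpha',1)$. Let $w$ be a trigonometric polynomial with frequencies $|j|\le k$. The spectral inequality of Jerison and Lebeau \cite{JL} states that $\|w\|_{L^2(\T^d)}\le Ce^{Ck}\|w\|_{L^2(B)}$ for any fixed ball $B$. Hence $\|w\|_{L^2}\le Ce^{Ck}\|\chi w\|_{L^2}$. By (A-1), the part of $\chi w$ with frequencies above $2k^{\alpha'}$ has $H^3$ norm at most
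\[
C\exp(-k^{\alpha'\vartheta}/2)\|w\|_{L^2}\le C\|\chi w\|_{L^2}.
\]
Therefore $\|\chi w\|_{H^3}\le Ck^{\alpha'}\|\chi w\|_{H^2}$.

Take $k=CL^{1/\alpha}$ with $C$ large, and let $w$ be the part of $h$ with $|j|\le k$. Since $\|h\|_X\le1/\eps$, we have $\|h-w\|_{H^3}\le\eps^2$. So $\|\chi h\|_{H^3}\le Ck^{\alpha'}(\|\chi h\|_{H^2}+\eps^2)$. Insert this in \eqref{eq:stab2}, with $R$ a large multiple of $k^{\alpha'}$, to get
\[
\|\chi h\|_{H^2}\le C\exp(CL^{\alpha'/\alpha})D+C\eps^2 .
\]
The lemma follows because $\alpha'<\alpha$ and $H^2\subset L^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bvm}]
We may assume $\delta<1/6$. Let $\mathcal D=\{\|\chi(\theta-\td)\|_\infty\le\eps^{1/2-\delta}\}$. Here $N_*$ is bounded by a power of $L$. Lemmas \ref{lem:conc} and \ref{lem:stab} therefore give, for every $M$, w.h.p.
\[
\mu_\eps(\mathcal D^c)\le\mu_\eps(X_M^c)+e^{-N_*}.
\]
By Lemma \ref{lem:conc}(iii), $\mu_\eps(\mathcal D^c)\to0$ in probability, and in regime (R) it is at most $\eps$ w.h.p.

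Let $\Gamma=\Phi-\Phi^\lin$. On $\mathcal D$, Lemma \ref{lem:fwd}(i) gives $|g_{il}|+|g_{il}^\lin|\le C\lambda_i\lambda_l\eps^{-\delta}$ and $|g_{il}-g^\lin_{il}|\le C\lambda_i\lambda_l\eps^{1/2-2\delta}$. Hence $|\Gamma|\le C\eps^{1/2-3\delta}$ on $\mathcal D$. On all of $X$ we have $|\Gamma|\le C\eps^{-1}e^{C_0\|\theta\|_X}$ for some $C_0$.

It follows that $Z^\lin\ge Z\mu_\eps(\mathcal D)/2\ge e^{-CN_*}$ w.h.p. So \eqref{eq:conc} holds for $\nu_\eps$ and $g^\lin$, with $N'=N_*$. By its second bound and Fernique's theorem, the integral of $e^{C_0\|\theta\|_X}$ against $\nu_\eps$ over $\{\|\theta\|_X>C_1\sqrt{N_*}\}$ is at most $e^{-N_*}$ if $C_1$ is large. By its first bound and Lemma \ref{lem:stab}, the remaining part of $\mathcal D^c$ has $\nu_\eps$-measure at most $e^{-N_*}$. Since $N_*\ge L^3$, w.h.p.
\[
\E^{\nu_\eps}[|\Gamma|1_{\mathcal D^c}]\le C\eps^{-1}e^{C\sqrt{N_*}-N_*}\le\eps .
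\]
Finally, $Z\mu_\eps(\mathcal D)=Z^\lin\,\E^{\nu_\eps}[e^{-\Gamma}1_{\mathcal D}]$. Using $\log t\le t-1$, and $e^{-\Gamma}\le1-\Gamma+\Gamma^2$ on $\mathcal D$, we obtain
\begin{align*}
\KL(\nu_\eps\|\mu_\eps)&=\E^{\nu_\eps}\Gamma+\log\E^{\nu_\eps}[e^{-\Gamma}1_{\mathcal D}]-\log\mu_\eps(\mathcal D)\\
&\le\E^{\nu_\eps}[\Gamma^21_{\mathcal D}]+\eps-\log\mu_\eps(\mathcal D)\le C\eps^{1-6\delta}-\log\mu_\eps(\mathcal D).
\end{align*}
As $\delta$ is arbitrary, the theorem follows.
\end{proof}

\section{Priors Rougher than Analytic}\label{sec:rough}

In this section $0\le\alpha<1$. This includes case (WM).

\begin{theorem}\label{thm:fail}
Let $0\le\alpha<1$. There is $c>0$, depending only on $d$ and $\sigma$, such that
\[
\inf_{\nu\in\mathcal M_m}\TV(\mu_\eps,\nu)\to1\quad\text{in probability as }\eps\downarrow0,\qquad\text{where }m=\lceil N^c\rceil .
\]
\end{theorem}

The infimum is taken after the data are seen, so the weights, means and covariances may depend on both the data and the truth. In particular, the theorem covers the Laplace approximation at any point. By \eqref{eq:pinsker} it also covers variational approximation.

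\begin{corollary}
With $m$ as in Theorem \ref{thm:fail}, both $\inf_{\nu\in\mathcal M_m}\KL(\nu\|\mu_\eps)$ and $\inf_{\nu\in\mathcal M_m}\KL(\mu_\eps\|\nu)$ tend to infinity in probability.
\end{corollary}

\begin{remark}
The same statements hold for the posterior law of $\log\gamma=\chi\theta$. Indeed, the conditional law of $\theta$ given $\chi\theta$ is the same under $\Pi$ and $\mu_\eps$. It is Gaussian, with a fixed covariance and a mean which is a measurable linear function of $\chi\theta$. This kernel does not increase $\TV$, and it maps Gaussian measures equivalent to the prior law of $\chi\theta$ to Gaussian measures. All other Gaussian measures are singular to the posterior law of $\chi\theta$.
\end{remark}

We prove Theorem \ref{thm:fail} after three lemmas. The plan is to condition on all Fourier coefficients except the $n$ coefficients in a suitable shell. On most of its mass, the conditional posterior has density nearly proportional to $\exp(-\frac12|\xi|^2-\frac12|\rho(\xi)|^2)$, where $\rho$ is a quadratic map with few components. The first lemma limits the overlap of such a measure with a Gaussian.

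\begin{lemma}\label{lem:rigid}
There is an absolute constant $A$ with the following property. Let $t\ge2$ and $\kappa,B>0$. Let $\rho=(\rho_1,\dots,\rho_R)$ be polynomials of degree at most two on $\R^n$, with Hessians $Q_1,\dots,Q_R$. Let $\nu$ be a Gaussian measure with Lebesgue density $\phi$. Suppose that:
\begin{enumerate}
\item[(a)] $\|\sum_aw_aQ_a\|_{\rm op}\le t\kappa|w|$ for all $w\in\R^R$;
\item[(b)] one of the forms $\pm Q_a$ is at least $(\kappa/t)|\xi|^2$ on a subspace of dimension at least $n/t$;
\item[(c)] for some constant $c_0$, on a set of $\nu$-measure at least $1/t$,
\[
\big|\tfrac12|\xi|^2+\tfrac12|\rho(\xi)|^2+\log\phi(\xi)-c_0\big|\le t,\qquad|\rho(\xi)|\le B,\qquad\Big|\sum_a\rho_a(\xi)\Tr Q_a\Big|\le n .
\]
\end{enumerate}
Then $n\le t^A\max\{R^2(1+\kappa B),\ \kappa^{-2}\}$.
\end{lemma}

\begin{proof}
Write $\lesssim$ for an inequality up to an absolute power of $t$. Let $\nu=N(\bar\xi,\Sigma)$ and $\xi=\bar\xi+\Sigma^{1/2}z$, with $z$ standard normal. Put $P_a=\Sigma^{1/2}Q_a\Sigma^{1/2}$ and $\bar\rho=\E^\nu\rho$. The first expression in (c) is the quartic polynomial
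\[
W(z)=\tfrac12|\xi|^2+\tfrac12|\rho|^2-\tfrac12|z|^2-\text{const}.
\]
Apply \eqref{eq:cw} to $W$, to $w\cdot\rho$ for unit vectors $w$, and to the last polynomial in (c). This gives
\begin{equation}\label{eq:cwcons}
\|W\|_{L^2}\lesssim1,\qquad|\bar\rho|\lesssim B,\qquad\Big|\sum_a\bar\rho_a\Tr Q_a\Big|\lesssim n .
\end{equation}
The Hermite expansion reads $\|W\|_{L^2}^2=\sum_p|\E\nabla^pW|^2/p!$. Hence $|\nabla^4W|\lesssim1$ and $|\E\nabla^2W|\lesssim1$.

\textbf{Step 1: the fourth derivative.} Contracting $\nabla^4W$ with $T\otimes T$, for a symmetric matrix $T$, gives
\[
\sum_a\big[(\Tr P_aT)^2+2\Tr(P_aTP_aT)\big]\le|\nabla^4W|\,|T|^2 .
\]
If $T\ge0$, every term on the left is nonnegative. Let $T$ be the positive or the negative part of $P_a$. Then $|T|^4\lesssim|T|^2$, and so
\begin{equation}\label{eq:Pa}
|P_a|\lesssim1\qquad\text{for every }a .
\end{equation}

\textbf{Step 2: the second derivative.} Write $\nabla_z\rho_a=b_a+P_az$ and $J=I+\sum_a\bar\rho_aQ_a$. Then
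\[
\E\nabla^2W=\Sigma^{1/2}J\Sigma^{1/2}-I+\sum_a(b_ab_a^{\mathsf T}+P_a^2).
\]
Thus $\Sigma^{1/2}J\Sigma^{1/2}=I-\sum_ab_ab_a^{\mathsf T}+E$ with $|E|\lesssim R$. Consider the vectors $z$ orthogonal to all $b_a$ and to all eigenvectors of $E$ with eigenvalue below $-1/2$. Their image under $\Sigma^{1/2}$ is a subspace $V$ of codimension $\lesssim R^2$, and
\[
\xi\cdot\Sigma^{-1}\xi\le2\,\xi\cdot J\xi\qquad\text{for }\xi\in V .
\]
By \eqref{eq:cwcons} and (a), $\Tr J\lesssim n$ and $\|J\|_{\rm op}\lesssim1+\kappa B$. The trace of the form $\Sigma^{-1}$ on $V$ is therefore $\lesssim n+R^2(1+\kappa B)$.

\textbf{Step 3.} Suppose that $n>t^AR^2(1+\kappa B)$ with $A$ large. Then this trace is $\lesssim n$, and $V$ meets the subspace in (b) in dimension at least $n/(2t)$. Since $\Sigma^{-1}>0$, the intersection has a subspace of dimension at least $n/(4t)$ on which $\xi\cdot\Sigma^{-1}\xi\lesssim|\xi|^2$. For $\xi$ in this subspace and $z=\Sigma^{-1/2}\xi$,
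\[
\pm z\cdot P_az=\pm\xi\cdot Q_a\xi\ge(\kappa/t)|\xi|^2\gtrsim\kappa|z|^2 .
\]
By the min-max principle, $|P_a|^2\gtrsim n\kappa^2$. Together with \eqref{eq:Pa} this gives $n\lesssim\kappa^{-2}$.
\end{proof}

The last condition in (c) is the delicate one. Without it, a large residual $\rho$ could act as an additional prior precision and shrink the posterior until the curvature is no longer felt. The next lemma will exclude this. It shows that the averaged second derivative of $G$ is, up to a small error, a first derivative. Its leading term is the classical formula of small amplitude homogenization \cite{Ta}. For a unit vector $\omega$ put
\[
m_{il}(\theta,\omega)=\int\chi^2\gamma\,\big(\nabla u_i\cdot\nabla u_l-2(\omega\cdot\nabla u_i)(\omega\cdot\nabla u_l)\big).
\]

\begin{lemma}\label{lem:homog}
The following hold uniformly in $\theta\in X_M$.
\begin{enumerate}
\item[(i)] For $j\ne0$, $\ D^2G_{il}(\theta)[e_j,e_j]=m_{il}(\theta,j/|j|)+O(\lambda_i\lambda_l|j|^{-2})$.
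\item[(ii)] If $p_j$ are probability weights on $\{|j|\ge k\}$ which depend only on $|j|$, then
\[
\sum_jp_jD^2G_{il}(\theta)[e_j,e_j]=(1-2/d)\,DG_{il}(\theta)\chi+O(\lambda_i\lambda_lk^{-2}).
\]
\item[(iii)] There are $i,l\le C$, a sign, and a spherical cap of radius $c$ on which $\pm m_{il}(\theta,\cdot)\ge c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\omega=j/|j|$ and $\tilde e_j=\sin(j\cdot x)-\cos(j\cdot x)$, so that $\nabla e_j=-j\tilde e_j$ and $\nabla\tilde e_j=je_j$. Write $\mathcal Lw=\dv(\gamma\nabla w)$ and $\mathcal Tw=2\gamma\,\omega\cdot\nabla w+w\,\omega\cdot\nabla\gamma$. For $h=e_j$,
\[
\mathcal L\dot u_i=|j|\chi\gamma(\omega\cdot\nabla u_i)\tilde e_j-\gamma(\nabla\chi\cdot\nabla u_i)e_j .
\]
Set
\[
w_1=-\chi\,\omega\cdot\nabla u_i,\qquad w_2=\gamma^{-1}\mathcal Tw_1+\nabla\chi\cdot\nabla u_i,\qquad w=|j|^{-1}w_1\tilde e_j+|j|^{-2}w_2e_j .
\]
These functions are supported in $K$, and $\|w_1\|_{C^3}+\|w_2\|_{C^2}\le C\lambda_i$. Direct computation gives
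\[
\mathcal L(w-\dot u_i)=|j|^{-1}(\mathcal Lw_1-\mathcal Tw_2)\tilde e_j+|j|^{-2}(\mathcal Lw_2)e_j .
\]
After one integration by parts in the first term, the right side is $O(\lambda_i|j|^{-2})$ in $H^{-1}(\Omega)$. Hence, in $L^2(\Omega)$,
\[
\nabla\dot u_i=w_1\omega\,e_j+|j|^{-1}(\nabla w_1-w_2\omega)\tilde e_j+O(\lambda_i|j|^{-2}).
\]
Insert this in \eqref{eq:D2}, and use $e_j^2=1+\sin(2j\cdot x)$ and $e_j\tilde e_j=-\cos(2j\cdot x)$. The terms which do not oscillate add up to $m_{il}$. The others are $O(\lambda_i\lambda_l|j|^{-2})$ after at most two integrations by parts.

(ii) The weights are invariant under permutations and sign changes of the coordinates. Hence $\sum_jp_j\,jj^{\mathsf T}/|j|^2=I/d$. Now use (i) and \eqref{eq:D1}.

(iii) Fix $\theta$ and orthogonal unit vectors $\omega,\omega'$. The numbers $m_{il}(\theta,\omega)$ form the matrix of a bounded bilinear form in the boundary values, on $L^2(\partial\Omega)$. Evaluate this form on the solutions $\gamma^{-1/2}e^{\pm\zeta\cdot x}(1+r_\pm)$ given by Theorem \ref{thm:cgo}(i), with $\zeta=t(\omega+i\omega')$. The result is $2t^2\int\chi^2+O(t)$, which is nonzero for large $t$. So some $m_{il}(\theta,\omega)$ is nonzero. Each $m_{il}$ is jointly continuous in $\omega$ and $\theta\in C(\T^d)$, and $X_M$ is compact. A finite cover gives uniform constants.
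\end{proof}

The last lemma shows that the shell has a small first order effect on the data.

\begin{lemma}\label{lem:gevrey}
Let $0\le\alpha<1$. For $\theta\in X_M$ we have $|DG_{il}(\theta)e_j|\le C\lambda_i\lambda_l\,\sigma_j\langle j\rangle^{C}$.
\end{lemma}

\begin{proof}
In case (WM) this follows from Lemma \ref{lem:fwd}. In case (E), the function $br^\alpha-(d+3)\log\langle r\rangle$ is eventually increasing and concave. It therefore differs by a bounded amount from a nonnegative, nondecreasing, concave function $\psi$. For $T\in(0,\infty]$ put
\[
\|F\|_T=\sum_je^{\min(\psi(|j|),T)}|\hat F(j)| .
\]
The exponents are subadditive, so these norms are submultiplicative. Call $\mathcal W$ the algebra with $T=\infty$. The derivatives of $\chi$ and of $\theta$ up to order two are bounded in $\mathcal W$, and hence so is $q_\theta$.

Let $\chi_1$ be a cut-off as in (A-1), supported in $U$ and equal to one near $K$. Then $V_i=\chi_1\gamma^{1/2}u_i$ is smooth and satisfies
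\[
\Delta V_i=q_\theta V_i+F_i,\qquad F_i=2\nabla\chi_1\cdot\nabla u_i+u_i\Delta\chi_1 .
\]
The support of $F_i$ lies in a fixed compact subset of $U\setminus K$, where $u_i$ is harmonic. By Cauchy's estimates, $F_i/\lambda_i$ is bounded in every Gevrey class of order greater than one. In particular $\|F_i\|_{\mathcal W}\le C\lambda_i$. For finite $T$, splitting at frequency $R$ gives
\[
\|V_i\|_T\le R^{-2}\|\Delta V_i\|_T+C_R\|V_i\|_{L^2}\le CR^{-2}\|V_i\|_T+C_R\lambda_i ,
\]
with constants independent of $T$. Fix $R$ large and let $T\to\infty$. We obtain $\|V_i\|_{\mathcal W}\le C\lambda_i$. By the derivative of \eqref{eq:aless},
\[
DG_{il}(\theta)e_j=\tfrac12\int V_iV_l\,\big(\Delta+\nabla(\chi\theta)\cdot\nabla\big)(\chi e_j).
\]
This is a sum of finitely many terms. Each is $O(\langle j\rangle^2)$ times a Fourier coefficient, at $\pm j$, of a function with $\mathcal W$-norm at most $C\lambda_i\lambda_l$.
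\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
\textbf{Step 1: the shell.} Let $\beta\in(0,1/6]$ be small, depending only on $d$ and $\sigma$. Since $\sqrt\eps/\tau^2\to0$, we may define $k\to\infty$ as the largest solution of
\[
\kappa:=\frac{\tau^2\sigma(k)^2}{\sqrt\eps}=k^{\beta-(d-\alpha)/2}.
\]
Let $S=\{j:\sigma(k)/2\le\sigma_j\le\sigma(k)\}$ and $n=\#S$. This shell has inner radius $k$ and thickness of order $k^{1-\alpha}\to\infty$. Hence $n\asymp k^{d-\alpha}$, and a cap of fixed radius contains a fixed proportion of the directions $j/|j|$, $j\in S$. It follows that
\begin{equation}\label{eq:par1}
\kappa^2n\asymp k^{2\beta},\qquad\kappa\le k^{-2\beta},\qquad\kappa n\le Cn^{2/3}.
\end{equation}
We claim also that
\begin{equation}\label{eq:par2}
n\le CN_*,\qquad N_*\le k^{7},\qquad\eps^{1/4}N_*^3\to0,\qquad\kappa\sqrt{N_*}\le k^{-\beta}\min(k^2,n).
\end{equation}

In case (E) we have $k^\alpha\asymp L$, so $N_*\asymp k^{d+\alpha}+k^{(2d-1)\alpha}$. The first three claims follow, and $\kappa\sqrt{N_*}\le Ck^\beta(k^\alpha+k^{d(\alpha-1/2)})$. For $d\in\{2,3\}$ and $\alpha<1$, both $\alpha$ and $d(\alpha-\frac12)$ are less than $\min(2,d-\alpha)$. So the last claim holds for small $\beta$.

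In case (WM) we have $N_*\asymp N\le\eps^{-1/13}$, which gives the third claim. Also $k^{2s-d/2+\beta}\asymp\tau^2\eps^{-1/2}$, and this number lies between $N^{(2s-d)/(2d)}$ and $N^{(2s+d)/(2d)}$. The upper bound gives $n\le CN$. The lower bound gives
\[
\kappa\sqrt N\le Ck^{ds/(2s-d)+2\beta}\le Ck^{18/11+2\beta},
\]
which implies the second and fourth claims for small $\beta$.

\textbf{Step 2: a set of high posterior probability.} Write $\theta=\tp+\theta_S$, where $\theta_S=\tau\sum_{j\in S}\sigma_j\xi_je_j$. From now on $\xi=(\xi_j)_{j\in S}\in\R^n$. Fix $M$ and let
\begin{align*}
\mathcal G_0&=\{\theta\in X_M:\ |g(\theta)|^2\le CN_*,\ |\xi|^2\le CN_*\},\\
\mathcal G&=\{\theta\in\mathcal G_0:\ |\langle g(\theta)-\eta,DG(\theta)\chi\rangle|\le k^\beta\}.
\end{align*}
We show that, for $C$ large, w.h.p.
\begin{equation}\label{eq:good}
\mu_\eps(\mathcal G^c)\le\mu_\eps(X_M^c)+o(1).
\end{equation}
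For $\mathcal G_0$ this follows from Lemma \ref{lem:conc} and $\Pi(|\xi|^2>t)\le2^{n/2}e^{-t/4}$.

Let $A_\pm$ be the part of $\mathcal G_0$ where $\pm\langle g-\eta,DG(\theta)\chi\rangle>k^\beta$. By Lemma \ref{lem:fwd}(i),
\[
g_{il}(\theta\mp\sqrt\eps\chi)=g_{il}(\theta)\mp DG_{il}(\theta)\chi+O(\sqrt\eps\lambda_i\lambda_l).
\]
Hence $\Phi(\theta\mp\sqrt\eps\chi)\le\Phi(\theta)-k^\beta+C$ on $A_\pm$. Since $\alpha<1$, (A-1) gives $\chi\in H$ and $|\langle\theta,\chi\rangle_H|\le C$ on $X_M$. So the Cameron--Martin density of this shift is $\exp(O(\sqrt\eps/\tau^2))=1+o(1)$ on $X_M$. Therefore
\[
1\ge\mu_\eps(A_\pm\mp\sqrt\eps\chi)\ge c\,e^{k^\beta}\mu_\eps(A_\pm),
\]
which proves \eqref{eq:good}.

\textbf{Step 3: reduction to a quartic potential.} Let $r=\lceil(\log k)^d\rceil$. By \eqref{eq:lambda}, $\lambda_r$ is smaller than any power of $1/k$. Also $\sum_{i,l\le r}\eta_{il}^2\le N_*$ w.h.p. Fix $\tp\in X_M$. For $i,l\le r$, let $\rho_{il}(\xi)$ be the second order Taylor polynomial at $\xi=0$ of $g_{il}(\tp+\theta_S)-\eta_{il}$, and let $Q_{il}$ be its Hessian.

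Let $\theta=\tp+\theta_S\in\mathcal G$. The estimates below are uniform over such $\theta$. Note that the segment from $\tp$ to $\theta$ lies in $X_M$. By \eqref{eq:par1} and \eqref{eq:par2},
\begin{equation}\label{eq:thetaS}
\|\theta_S\|_\infty^2\le2\sqrt\eps\,\kappa n|\xi|^2\le C\sqrt\eps\,N_*^{5/3}.
\end{equation}
Lemma \ref{lem:fwd}(i) then gives
\begin{equation}\label{eq:taylor}
|g_{il}(\theta)-\eta_{il}-\rho_{il}(\xi)|\le C\lambda_i\lambda_l\,\eps^{1/4}N_*^{5/2}=\lambda_i\lambda_l\,o(N_*^{-1/2}),\qquad|\rho(\xi)|\le C\sqrt{N_*}.
\end{equation}
For all $i,l$, Lemma \ref{lem:gevrey} and $\tau^{-2}\le N_*$ give
\[
|g_{il}(\theta)-g_{il}(\tp)|\le C\lambda_i\lambda_l\,\kappa\tau^{-1}k^C\sqrt n\,|\xi|\le k^{C'}\lambda_i\lambda_l .
\]
So the terms of $\Phi=\sum(\frac12g_{il}^2-\eta_{il}g_{il})$ with $\max(i,l)>r$ change, between $\tp$ and $\theta$, by a total of at most $k^C\lambda_r^{1/2}(1+\Xi)=o(1)$. Completing the square in the other terms and using \eqref{eq:taylor}, we find
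\begin{equation}\label{eq:quartic}
\Phi(\theta)=\tfrac12|\rho(\xi)|^2+\Phi_0(\tp)+o(1)\qquad\text{on }\mathcal G,
\end{equation}
where $\Phi_0$ does not depend on $\xi$.

\textbf{Step 4: the Hessians.} We have $\|\theta_S\|_{L^2}^2\le C\sqrt\eps\,\kappa|\xi|^2$ for all $\xi$. Lemma \ref{lem:fwd}(ii) gives $\|Q_{il}\|_{\rm op}\le C\kappa\lambda_i\lambda_l$. So condition (a) of Lemma \ref{lem:rigid} holds for $t\ge C$.

The diagonal entries of $Q_{il}$ are $\kappa_jD^2G_{il}(\tp)[e_j,e_j]$, where $\kappa_j=\tau^2\sigma_j^2/\sqrt\eps\in[\kappa/4,\kappa]$. By Lemma \ref{lem:homog}(i) and (iii), one of the matrices $\pm Q_{il}$ has at least $cn$ diagonal entries larger than $c\kappa$. The corresponding principal submatrix has trace at least $c^2\kappa n$ and norm at most $C\kappa$. It therefore has at least $c'n$ eigenvalues larger than $c'\kappa$. So (b) holds for $t\ge C$.

By Lemma \ref{lem:homog}(ii), on $\mathcal G$,
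\[
\Big|\sum_{i,l\le r}\rho_{il}(\xi)\Tr Q_{il}\Big|\le\kappa n\Big(\Big|\sum_{i,l\le r}\rho_{il}(\xi)\,DG_{il}(\tp)\chi\Big|+C\sqrt{N_*}\,k^{-2}\Big).
\]
In the sum on the right we replace $\rho_{il}$ by $g_{il}(\theta)-\eta_{il}$, then replace $\tp$ by $\theta$, and then restore the terms with $\max(i,l)>r$. By \eqref{eq:taylor}, \eqref{eq:thetaS} and \eqref{eq:lambda}, each change costs $o(1)$. The sum is thus at most $k^\beta+o(1)$ in modulus, by the definition of $\mathcal G$. Now \eqref{eq:par1} and \eqref{eq:par2} give
\begin{equation}\label{eq:trace}
\Big|\sum_{i,l\le r}\rho_{il}(\xi)\Tr Q_{il}\Big|\le Ck^{-\beta}n\le n\qquad\text{on }\mathcal G .
\end{equation}

\textbf{Step 5: comparison with a Gaussian.} Let $\nu\in\mathcal A$ and suppose that $\delta:=(\mu_\eps\wedge\nu)(\mathcal G)>0$. By the Feldman--H\'ajek theorem, $\nu$ is equivalent to $\Pi$ and hence to $\mu_\eps$. Let $F=d\mu_\eps/d\nu$. Since $\mu_\eps(F<\delta/3)\le\delta/3$ and $\nu(F>3/\delta)\le\delta/3$, the set
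\[
\mathcal G'=\mathcal G\cap\{|\log F|\le\log(3/\delta)\}
\]
has $\nu$-measure at least $\delta/3$.

For almost every $\tp$, the conditional law of $\xi$ under $\nu$ is Gaussian with a density $\phi$. Moreover $F(\tp+\theta_S)$ is proportional, as a function of $\xi$, to $e^{-|\xi|^2/2-\Phi}/\phi$. Choose such a $\tp$ for which the section of $\mathcal G'$ has conditional measure at least $\delta/3$. By \eqref{eq:taylor}, \eqref{eq:quartic} and \eqref{eq:trace}, condition (c) of Lemma \ref{lem:rigid} holds with $t=C/\delta$, $R=r^2$ and $B=C\sqrt{N_*}$. The lemma, \eqref{eq:par1} and \eqref{eq:par2} give
\[
n\le t^A\max\{r^4(1+C\kappa\sqrt{N_*}),\ \kappa^{-2}\}\le t^Ak^{-\beta/2}n .
\]
Hence $\delta\le Ck^{-\beta/(2A)}$. This holds for all $\nu\in\mathcal A$ on one event of high probability.

If $\nu$ is a mixture of $\nu^1,\dots,\nu^m\in\mathcal A$, then $\mu_\eps\wedge\nu\le\sum_a\mu_\eps\wedge\nu^a$. With \eqref{eq:good} we get, w.h.p.,
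\[
\sup_{\nu\in\mathcal M_m}\big(1-\TV(\mu_\eps,\nu)\big)\le\mu_\eps(X_M^c)+o(1)+Cmk^{-\beta/(2A)} .
\]
Since $N\le k^7$, the last term tends to zero for $m=\lceil N^c\rceil$ with $c=\beta/(15A)$. Let $\eps\downarrow0$ and then $M\to\infty$, using Lemma \ref{lem:conc}(iii).
\end{proof}

\section{Applications to Credible Intervals}\label{sec:app}

By a credible interval we mean the interval between two posterior quantiles of fixed levels in $(0,1)$. We describe its frequentist behaviour on the two sides of the threshold.

\subsection{Asymptotic Normality of Functionals}

The Gaussian $\nu_\eps$ depends on the prior. For functionals in the range of the information operator this dependence disappears, as it does in linear problems \cite{KVZ,GK}. Let $T=DG(\td)$, viewed as an operator on $H$. For $w\in H$ with $Tw\ne0$, put $\ell(\theta)=\langle Tw,DG(\td)\theta\rangle$.

\begin{theorem}\label{thm:func}
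Let $\alpha>1$ and $\hat\ell_\eps=\ell(\td)+\sqrt\eps\langle Tw,\eta\rangle$. The posterior law of $\eps^{-1/2}(\ell(\theta)-\hat\ell_\eps)$ converges to $N(0,|Tw|^2)$ in total variation, in probability. In particular, credible intervals for $\ell$ have asymptotically exact coverage.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:bvm} we may replace $\mu_\eps$ by $\nu_\eps$. Let $t=\eps/\tau^2$ and $P_t=TT^*(TT^*+t)^{-1}$. Under $\nu_\eps$, the variable $\ell(\theta)$ is normal, with variance $\eps\langle Tw,P_tTw\rangle$ and mean
\[
\ell(\td)+\sqrt\eps\langle P_tTw,\eta\rangle-t\langle(TT^*+t)^{-1}Tw,DG(\td)\td\rangle .
\]
We have $P_tTw\to Tw$ as $t\to0$. So it suffices to show that the last term is $o(\sqrt\eps)$. Put $w_t=T^*(TT^*+t)^{-1}Tw$, so that $\|w_t\|_H\le\|w\|_H$.

In regime (R) the last term is $t\langle w_t,\td\rangle_H=O(\eps N)=o(\sqrt\eps)$.

In regime (F) we have $t=\eps$. Split $\td=\theta'+\theta''$ at frequency $CL^{1/\alpha}$, with $C$ large. Since $\td\in X$, we have $\|\theta'\|_H\le L^{C'}$ and $\|\theta''\|_\infty\le\eps$. The contribution of $\theta'$ is $t\langle w_t,\theta'\rangle_H=O(\eps L^{C'})$. That of $\theta''$ is at most $|Tw|\,|DG(\td)\theta''|=O(\eps)$.
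\end{proof}

\subsection{Failure of Coverage}

Consider the total excess conductivity $\Psi(\theta)=\int_\Omega(\gamma_\theta-1)$ at the truth $\td=0$. Let $x_1,\dots,x_d$ be the coordinate functions. By \eqref{eq:D1},
\[
D\Psi(0)h=\int\chi h=\langle(DG(0)h)x_1,x_1\rangle .
\]
So, to first order, $\Psi$ is observed directly. Its Fisher information is positive, and its Cram\'er--Rao bound is of order $\eps$. Since the truth is the prior mean, the linearized problem has no shrinkage bias either.

\begin{theorem}\label{thm:cover}
Consider case (WM) in regime (R), with $\td=0$. There is $c>0$ such that
\[
\mu_\eps\big(\Psi(\theta)\ge\Psi(\td)+\eps^{1/2-c}\big)\to1\qquad\text{in probability}.
\]
Hence the coverage of every credible interval for $\Psi$ tends to zero. Moreover, there is $M$ such that, for small $\eps$, every estimator $\hat\Psi$ satisfies
\begin{equation}\label{eq:minimax}
\sup_{\theta\in X_M}\mathbb P_\theta\big(|\hat\Psi-\Psi(\theta)|\ge\eps^{1/2-c}\big)\ge1/4,
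\end{equation}
where $\mathbb P_\theta$ is the law of the data when the truth is $\theta$.
\end{theorem}

\begin{proof}
\textbf{Step 1: a one-sided bound.} The following inequality is of Hashin--Shtrikman type \cite{HS}. By Dirichlet's principle, for $w\in H^1_0(\Omega)$,
\[
\langle G(\theta)x_a,x_a\rangle\le\int\gamma|\nabla(x_a+w)|^2-|\Omega|\le\Psi(\theta)+2\int(\gamma-1)\partial_aw+\|\gamma\|_\infty\int|\nabla w|^2 .
\]
Minimizing over $w$ gives $\Psi(\theta)\ge\|\gamma\|_\infty^{-1}\|\partial_a\gamma\|_{H^{-1}}^2-C|G(\theta)|$. Ne\v cas's inequality states that $\inf_{t\in\R}\|p-t\|_{L^2(\Omega)}\le C\|\nabla p\|_{H^{-1}(\Omega)}$. We apply it to $p=\gamma-1$, which vanishes on $\Omega\setminus K$. Summing over $a$, we obtain
\begin{equation}\label{eq:HS}
\Psi(\theta)\ge c\|\chi\theta\|_{L^2}^2-C|G(\theta)|\qquad\text{for }\theta\in X_M .
\end{equation}

\textbf{Step 2: the misfit is small.} Define $k$ by $\tau^2k^{-2s}=\sqrt\eps$. Then $k$ is a positive power of $1/\eps$, and $k^d\le N\le\eps^{-1/13}$. Split $\theta=\theta_\lo+\theta_\hi$ into the frequencies $|j|\le k$ and $|j|>k$. Let $v=\tau^2\sum_{|j|>k}\sigma_j^2\asymp\sqrt\eps\,k^d$. We claim that, with prior probability at least $1/2$,
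\begin{gather*}
\|\theta_\hi\|_\infty\le C\eps^{1/4}k^d,\qquad|DG(0)\theta_\hi|\le\sqrt\eps,\\
\big|D^2G(0)[\theta_\hi,\theta_\hi]-(1-2/d)\,v\,DG(0)\chi\big|\le C\sqrt\eps\,k^{d/2}.
\end{gather*}
Each bound follows from Markov's inequality. For the first, $\tau\sum_{|j|>k}\sigma_j\le C\eps^{1/4}k^d$. For the second, $|DG(0)e_j|$ decays faster than any power of $|j|$, because the $u_i^0$ are harmonic. For the third, Lemma \ref{lem:homog}(ii) shows that the mean of the difference is $O(vk^{-2})=O(\sqrt\eps\,k^{d/2})$. By Lemma \ref{lem:fwd}(ii), the variance of its $(i,l)$ entry is at most
\[
C\lambda_i^2\lambda_l^2\,\tau^4\sum_{|j|>k}\sigma_j^4\le C\lambda_i^2\lambda_l^2\,\eps k^d .
\]

The low frequencies can cancel the mean effect of the high ones. Let $\theta_*=-\frac12(1-2/d)v\chi_\lo$. Then $\|\theta_*\|_H/\tau\le Cv\sqrt N\to0$. Confining each $\xi_j$ with $|j|\le k$ to an interval of length $\eps$ shows that
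\[
\Pi(\|\theta_\lo-\theta_*\|_\infty\le\sqrt\eps)\ge e^{-Ck^dL}.
\]
On the intersection of these two independent events, expand $G$ to second order at $0$. The term $DG(0)\theta_\lo$ cancels $\frac12(1-2/d)v\,DG(0)\chi$ up to $O(\sqrt\eps)$. The quadratic terms involving $\theta_\lo$ and the cubic remainder are $O(\eps^{3/4}k^{3d})=o(\sqrt\eps)$. Hence $|g|^2\le Ck^d$ there. So Lemma \ref{lem:conc}(i) applies with $N'=k^dL$. With posterior probability tending to one,
\begin{equation}\label{eq:misfit}
\theta\in X_M\qquad\text{and}\qquad|G(\theta)|^2\le\eps':=C\eps k^dL .
\end{equation}

\textbf{Step 3: the spread is large.} Let $k_1=kL$, and let $\theta_1$ be the part of $\theta$ with $k_1\le|j|\le2k_1$. Then $\|\chi\theta_1\|_{L^2}^2$ is a nonnegative quadratic form in standard normal variables. Its trace is at least $c\tau^2k_1^{d-2s}$ and its operator norm is at most $C\tau^2k_1^{-2s}$. Anderson's inequality and Chernoff's bound give
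\[
\Pi\big(\|\chi\theta\|_{L^2}^2\le c'\tau^2k_1^{d-2s}\big)\le\exp(-c'k^dL^d).
\]
Since $d\ge2$, the second bound in \eqref{eq:conc} shows that this event has vanishing posterior probability. Now $\tau^2k_1^{d-2s}=\sqrt\eps\,k^dL^{d-2s}$. By \eqref{eq:HS} and \eqref{eq:misfit}, with posterior probability tending to one,
\begin{equation}\label{eq:bias}
\Psi(\theta)\ge c\sqrt\eps\,k^dL^{d-2s}-C\sqrt\eps\,k^{d/2}L^{1/2}\ge\sqrt\eps\,k^{3d/4}.
\end{equation}
This proves the first assertion.

\textbf{Step 4.} In particular, for each small $\eps$ some $\theta_\eps$ satisfies both \eqref{eq:misfit} and \eqref{eq:bias}. For small $c$ this gives $\Psi(\theta_\eps)\ge2(\eps')^{1/2-c}$. At noise variance $\eps'$, the laws $\mathbb P_0$ and $\mathbb P_{\theta_\eps}$ have divergence at most $1/2$, and so total variation distance at most $1/2$. Le Cam's two-point argument gives \eqref{eq:minimax} at noise variance $\eps'$. As $\eps$ varies, $\eps'$ takes all small values.
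\end{proof}

\subsection{Comparison with Existing BvM Results}

\begin{itemize}
\item \textbf{Dimension and topology.} Theorem \ref{thm:bvm} concerns the whole infinite dimensional posterior, in the divergence used in \cite{LSW}. The earlier theorem for the Calder\'on problem \cite{Bohr} is finite dimensional. The function space theorems of \cite{N20,MNP,GW} concern better posed problems, and use weak or Wasserstein convergence.

\item \textbf{Smoothness.} In \cite{N20,MNP,GW} a large finite smoothness suffices. Theorem \ref{thm:fail} shows that here no value of $s$, however large, suffices, and neither do infinitely differentiable priors with $\alpha<1$. The bounds of \cite{Sp,KS} are sufficient conditions for the accuracy of one particular Gaussian. Theorem \ref{thm:fail} excludes all Gaussians.

\item \textbf{The obstruction.} In Freedman's examples \cite{Fr} the posterior is Gaussian but has the wrong frequentist calibration. In \cite{NP} the Fisher information vanishes. In \cite{LSW} a single Gaussian fails because of non-uniqueness, and a mixture repairs this. Here the conductivity is identifiable, the information for $\Psi$ is positive, and mixtures do not help. Semiparametric bias is a known cause of failure of the BvM theorem \cite{CR}. The bias in Theorem \ref{thm:cover} comes from the forward map, and \eqref{eq:minimax} shows that no other method attains the rate $\sqrt\eps$ uniformly over $X_M$.
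\end{itemize}

\section{Conclusions}\label{sec:conc}

We have answered the question of \cite{LSW} for the Calder\'on problem with the priors of Assumption \ref{ass}, apart from the critical exponent $\alpha=1$. Above this exponent the posterior contracts at an almost parametric rate, and the best Gaussian approximation is asymptotically exact. Below it the posterior is asymptotically singular to all Gaussian measures, and in the Whittle--Mat\'ern case credible intervals can fail for the simplest functional at the simplest truth.

Several cases are not covered. At $\alpha=1$ we expect the answer to depend on $b$ and on the geometry. The condition $s\ge6d$ is used mainly to control the cubic Taylor remainder, and we do not expect rougher priors to behave better. The error $|j|^{-2}$ in Lemma \ref{lem:homog} restricts the present proof to $d\le3$. It also excludes stronger rescalings of the prior, such as the one in \cite{AN}. Finally, the proof of Theorem \ref{thm:fail} suggests approximating the posterior by the image of a Gaussian measure under a nonlinear map, which would correct the low frequencies for the homogenized effect of the high ones. Whether such an approximation can be asymptotically exact is open.

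\end{document}
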